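\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
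\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oV}{\overline{V}}

\begin{document}

\title[On the higher Kolyvagin derivative]{On the higher Kolyvagin derivative:\\
a short proof of existence and surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burns, Sakamoto and Sano on the
existence and surjectivity of the derivative homomorphism from higher rank
Euler systems to higher rank Kolyvagin systems over a Gorenstein order. The
rank one case is not assumed. The Kolyvagin system appears as the family of
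coefficients in an elementary expansion of the Euler system, and its defining
relations follow by comparing coefficients. We also show by an example that the
original statement needs a small correction at the $p$-adic places.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
An Euler system bounds a Selmer group by way of Kolyvagin's derivative classes.
Mazur and Rubin \cite{MRkoly} isolated the relevant properties of these classes
in the notion of a Kolyvagin system, and extended that notion to higher rank in
\cite{MRselmer}. Burns, Sakamoto and Sano \cite[Th.~1.1]{BSS} then proved that a
higher rank Euler system over a Gorenstein order canonically determines a higher
rank Kolyvagin system and that, under further hypotheses, every Kolyvagin system
arises in this way.

Both halves of their proof rest on a good deal of other work.
\begin{itemize}
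\item Existence is reduced to rank one, where the method of
\cite[Th.~3.2.4]{MRkoly} is invoked. That method starts from the universal
Euler system and the local analysis of \cite[Chap.~4]{R}. It then computes the
finite parts of the derivative classes as sums over cycles, and cancels them by
a sum over permutations \cite[App.~A]{MRkoly}.
\item Surjectivity uses the theory of Stark systems, a lengthy study of the graph
of core vertices \cite[\S5.4]{BSS}, and the comparison of vertical and
horizontal determinantal systems in \cite{BS}.
\end{itemize}
The later treatments known to us build on these arguments. Bullach and Burns
\cite[\S5.3]{BB} refine them in the setting of Selmer complexes, and Sakamoto and
Kurihara \cite[Th.~1.4]{SK} start from \cite{BSS} to describe the image of the
derivative map over a discrete valuation ring.

\subsection{Overview of the proof}
We shall prove both halves directly from standard facts of Galois cohomology.

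For a Kolyvagin prime $\fq$, let $P_\fq$ be the Euler factor, $\sigma_\fq$ a
generator of inertia, and $x_\fq:=1-\sigma_\fq$. We work at the top of a
$\ZZ_p$-power extension, modulo a power $M$ of $p$ and modulo every $x_\fq^2$.
The norm relations alone then give an expansion
\[
c_\fn=\sum_{\fe\mid\fn}\Big(\prod_{\fq\mid\fe}x_\fq\prod_{\fq\mid\fn/\fe}P_\fq\Big)a_\fe
\]
of the Euler system. In other words, $c_\fn/\prod_{\fq\mid\fn}P_\fq$ is a
polynomial in the quantities $x_\fq/P_\fq$. Two observations finish the proof of
existence.

Firstly, {\it the coefficients $a_\fe$ specialize to the classes
$\kappa(c)_\fe$ of \cite{BSS}}, with all correction terms included. The reason
is that a matrix whose rows sum to zero has determinant zero.

Secondly, {\it in this quotient $c_\fn$ is locally trivial at each $\fq\mid\fn$}.
Writing it as a coboundary and comparing coefficients gives the transverse
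condition and the finite-singular relation together.

For surjectivity, a single exchange step connects all core vertices, and the
defining relation of the tame Galois group shows that a determinantal Euler
system has a derivative which is non-zero modulo the maximal ideal.

Several ingredients are due to others. Contraction to rank one goes back to Rubin
\cite[\S6]{rubinstark} and Perrin-Riou \cite{PR}, and is used for the present
purpose in \cite{BSS}. The use of a $\ZZ_p$-power extension to control local
behaviour is taken from \cite{Kato,PR,R}. Derivative classes are interpreted as
leading terms in \cite{Darmon,MRdarmon,Sano}, and first order deformations are
related to the finite-singular map in \cite{BS}. Determinantal Euler systems are
due to Burns and Sano \cite{BS}, and \S\ref{sec bidual} reformulates the known
description of biduals by two-term complexes (see \cite[Prop.~2.1]{SK}). The
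identity behind Lemma~\ref{coefficients} is a case of MacMahon's master theorem.
The graph of core vertices and the Chebotarev argument come from \cite{MRkoly},
and Zanarella \cite[Th.~2.2.12]{Z} uses the same induction parameter as we do in
a self-dual setting. Kolyvagin systems for $p=3$ were treated by Sakamoto
\cite{Sak3}. As far as we know, the use of the above expansion to prove the
Kolyvagin system relations is new.

\subsection{Summary of results}
Let $A$ be $T/MT$, or one of the induced modules $A_F$ of \S\ref{sec primes}, and
let $\cP$ be the set of Kolyvagin primes. We write $\cF_\can$ for the canonical
Selmer structure on $A$, and $\cF'$ for the variant of it that imposes no
condition above $p$.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
Under Hypothesis \ref{hyp}, the formula of \cite[\S6.4]{BSS} defines for every
$r\geq1$ canonical homomorphisms
\[
\ES_r(T,\cK)\to\KS_r(A,\cF',\cP)\quad\text{and}\quad
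\cD_r:\ES_r(T,\cK)\to\KS_r(A,\cF_\can,\cP_0).
\]
\end{theorem}

Here $\cP_0$ is an explicit subset of $\cP$. It contains all Kolyvagin primes for
the modulus $MM_0$, where $M_0$ is the exponent of the torsion in the local groups
$H^2$ above $p$. In particular $\cP_0=\cP$ if these groups are torsion-free.

In \cite[Th.~6.12]{BSS} the result is stated for the pair $(\cF_\can,\cP)$. If the
condition on $A$ above $p$ is the one induced from $T$, then {\it that statement is
false in general}, as we show in \S\ref{sec example}. The passage to deeper
primes already occurs in the rank one theorem of Mazur and Rubin. It is our only
departure from the statement in \cite{BSS}, and it does not arise in the next
result.

\begin{theorem}[Theorem \ref{surj}]\label{intro2}
If Hypothesis \ref{hyp surj} also holds, then $\cP_0=\cP$, the module
$\KS_r(A,\cF_\can,\cP)$ is free of rank one, and $\cD_r$ is surjective.
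\end{theorem}

Our hypotheses are implied by those of \cite[Th.~6.12 and Cor.~6.17]{BSS}
respectively. We do not need \cite[Hyp.~4.2 and 6.11]{BSS}, or the assumption
$p>3$. The results of \cite{BSS} on Fitting ideals are neither used nor reproved.

\subsection{Organization}
In \S\ref{sec bidual} we interpret exterior power biduals as alternating forms, and
in \S\ref{sec local} we collect facts about local cohomology. The expansion is
established in \S\ref{sec coherent}. Theorem~\ref{intro1} is proved in
\S\ref{sec euler} and Theorem~\ref{intro2} in \S\ref{sec surj}.

\subsection{General notation}
As in \cite[Th.~1.1]{BSS}, $p$ is an odd prime and $K$ a number field. Let $\cR$
be a Gorenstein $\ZZ_p$-order in a finite-dimensional semisimple commutative
$\QQ_p$-algebra. Let $T$ be a continuous representation of $G_K$ on a free
$\cR$-module of finite rank, unramified outside a finite set $S$ of places that
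contains those above $p$ and $\infty$. For each finite place $v$ we fix groups
$I_v\subset G_{K_v}\subset G_K$ of inertia and decomposition. For
$\fq\notin S$, with arithmetic Frobenius $\Fr_\fq$, we put
\[
P_\fq(t):=\det(1-t\,\Fr_\fq^{-1}\mid T^*(1))=\det(1-t\,\Fr_\fq\mid T(-1)).
\]
We write $K(\fq)$ and $K(1)$ for the maximal $p$-extensions of $K$ in the ray
class fields of conductors $\fq$ and $1$.

Let $\cK/K$ be an abelian pro-$p$ extension and $\Omega$ the set of its finite
subextensions. For $K\subseteq L\subseteq\cK$ we set $\cG_L:=\Gal(L/K)$ and
$\Lambda_L:=\cR[[\cG_L]]$, and let $S(L)$ be the union of $S$ with the places
ramified in $L$. For a $\Lambda_L$-module $N$, the symbol $T\otimes N$ means
$T\otimes_\cR N$, with $g\in G_K$ acting as $g\otimes g^{-1}$. Shapiro's lemma
identifies $H^1(\cO_{F,U},T)$ with $H^1(\cO_{K,U},T\otimes\Lambda_F)$ for
$F\in\Omega$ and $U\supseteq S(F)$. Corestriction then corresponds to projection
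of group rings, and restriction to multiplication by the norm element.

The following is assumed throughout.

\begin{hypothesis}\label{hyp}\
\begin{itemize}
\item[(i)] $H^0(K,T/pT)=0$.
\item[(ii)] $\cK$ contains all fields $K(\fq)$ with $\fq\notin S$, and a
$\ZZ_p$-power extension $K_\infty/K$ in which no finite place splits completely.
\end{itemize}
\end{hypothesis}

Condition (ii) is \cite[Hyp.~6.7]{BSS}. Condition (i) follows from
\cite[Hyp.~6.1]{BSS}, by which $H^0(K,T)$ vanishes and $H^1(\cO_{K,S},T)$ is
torsion-free.

\section{Exterior power biduals as alternating forms}\label{sec bidual}

In this section $L$ is $F$ or $FK_\infty$ for some $F\in\Omega$, the set
$U\supseteq S(L)$ is finite, and $\Lambda:=\Lambda_L$.

\subsection{The universal cocycle}
We use the standard fact that $R\Gamma(\cO_{K,U},T\otimes\Lambda)$ is a perfect
complex whose derived tensor product with a finitely generated $\Lambda$-module
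$N$ is naturally isomorphic to $R\Gamma(\cO_{K,U},T\otimes N)$. (Apply
\cite[Prop.~1.6.5]{FK} to the rings $\Lambda$ and $\Lambda\oplus N$, where
$N^2=0$.)

\begin{proposition}\label{universal}
There are a finitely generated $\Lambda$-module $X=X_{L,U}$ and a continuous
cocycle $u:G_K\to T\otimes X$ such that, for every finitely generated
$\Lambda$-module $N$, the map $h\mapsto(1\otimes h)\circ u$ induces a bijection
\[
\Hom_\Lambda(X,N)\simeq H^1(\cO_{K,U},T\otimes N).
\]
\end{proposition}

\begin{proof}
Each residue field $\Bbbk$ of $\Lambda$ has trivial $\cG_L$-action and embeds in
$\cR/p$. By Hypothesis~\ref{hyp}(i), and because $p$ is odd, $T\otimes\Bbbk$ has
cohomology only in degrees one and two. So $R\Gamma(\cO_{K,U},T\otimes\Lambda)$ is
represented by a map $\partial:Y^1\to Y^2$ of finitely generated projective
modules in these degrees. Let $X$ be the cokernel of the dual of $\partial$. Then
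$H^1(\cO_{K,U},T\otimes N)=\ker(\partial\otimes N)=\Hom_\Lambda(X,N)$, naturally
in $N$. Take for $u$ a cocycle that represents the identity of $X$.
\end{proof}

We identify a cohomology class with the homomorphism $h$ and also with the cocycle
$g\mapsto h(g):=(1\otimes h)(u(g))$. In this way {\it linear relations between
classes hold between their cocycles, compatibly with any change of $N$}.

By the universal property, enlarging $L$ to $L'$ (unramified outside $U$) gives
$X_{L,U}=X_{L',U}\otimes_{\Lambda_{L'}}\Lambda_L$. Enlarging $U$ to $U'$ gives a
surjection $X_{L,U'}\to X_{L,U}$, because inflation is injective. We pull back
along these maps without comment.

\subsection{Biduals}
Write $\Alt^r(X,N)$ for the module of alternating $r$-linear maps $X^r\to N$. For
such a form $a$ and for $\xi\in X^{r-1}$ we set
\[
a_\xi:=a(-,\xi)\in\Hom_\Lambda(X,N)=H^1(\cO_{K,U},T\otimes N).
\]
Recall that the exterior power bidual of a module $W$ is
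$\bigcap^rW:=(\bigwedge^rW^*)^*$, where $*$ denotes the linear dual. The
contraction $\varphi(a)\in\bigcap^{r-1}W$ of $a\in\bigcap^rW$ by $\varphi\in W^*$
is the map $\Psi\mapsto a(\varphi\wedge\Psi)$.

\begin{proposition}\label{dictionary}
Let $\Lambda'$ be a quotient of $\Lambda$ that is either finite and self-injective,
or of the form $\Lambda_{F'}$ with $F'\in\Omega$. Put
$W:=H^1(\cO_{K,U},T\otimes\Lambda')$.
\begin{itemize}
\item[(i)] One has $\bigcap^r_{\Lambda'}W=\Alt^r(X,\Lambda')$, and contraction is
given by $\varphi(a)(\xi)=\varphi(a_\xi)$.
\item[(ii)] If $\Lambda'$ is finite and $W'\subseteq W$ is a submodule, then
$\bigcap^r_{\Lambda'}W'$ consists of the forms $a$ with $a_\xi\in W'$ for all $\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $X':=X\otimes_\Lambda\Lambda'$, so that $W=(X')^*$. The evaluation map
$X'\to W^*$ is bijective if $\Lambda'$ is finite. Otherwise it is surjective with
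kernel the $\ZZ_p$-torsion of $X'$, since lattices over a Gorenstein order are
reflexive \cite[Th.~6.2]{Bass}, and every $\Lambda'$-valued form kills this torsion.
This gives (i).

In (ii), let $X''\subseteq X'$ be the common kernel of the elements of $W'$. By
self-injectivity, $W'$ and $X'/X''$ are dual to one another. So $\bigcap^rW'$
consists of the forms that vanish when their first argument lies in $X''$, which
means that each $a_\xi$ lies in $W'$.
\end{proof}

\begin{remark}\label{maps}
Three maps between biduals are used in \cite[\S\S6.1 and 6.3]{BSS}. Corestriction
becomes composition of a form with the projection of group rings. Indeed, this
holds for the forms $h_1\wedge\dots\wedge h_r=\det(h_i(-))$, and these span after
inverting $p$. Reduction modulo $M$ is defined by lifting linear forms. Since
evaluation at an element of $X$ lifts to evaluation at the same element, it becomes
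reduction of values. Finally, descent of invariants is induced by the isomorphism
$\Lambda_F/M\simeq(\Lambda_{F'}/M)^{\Gal(F'/F)}$ given by the norm element, and so
becomes composition with its inverse.
\end{remark}

\section{Preliminaries concerning local cohomology}\label{sec local}

\subsection{Kolyvagin primes}\label{sec primes}
Fix a power $M>1$ of $p$ and a field $E\in\Omega$ that contains $K(1)$ and is
unramified outside $S$. For $K\subseteq F\subseteq E$ put $R_F:=\Lambda_F/M$, which is
self-injective, and $A_F:=T\otimes R_F$. We abbreviate
\[
R:=R_E,\qquad\cT:=T\otimes\Lambda_E,\qquad\cA:=A_E.
\]
Let $\cP$ be the set of primes $\fq\notin S$ that split completely in the field
$K_M:=K(1)(\mu_M,(\cO_K^\times)^{1/M})$ and satisfy
$\cA/(\Fr_\fq-1)\cA\simeq R$. For $\cQ\subseteq\cP$ let $\cN(\cQ)$ be the set of
square-free products of primes in $\cQ$. For such a product $\fn$, let $\nu(\fn)$
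be its number of prime factors, $E(\fn)$ the compositum of $E$ and the $K(\fq)$ with
$\fq\mid\fn$, and $S_\fn:=S\cup\{\fq\mid\fn\}$.

Let $\fq\in\cP$. By class field theory, $K(\fq)/K(1)$ is totally ramified above
$\fq$ and its group $G_\fq$ is cyclic of order divisible by $M$. Choose
$\sigma_\fq\in I_\fq$ that maps to a generator of $G_\fq$, and a Frobenius lift
$\phi_\fq\in G_{K_\fq}$ that is trivial on $K(\fq)$.

Since $\det_R(1-\phi_\fq\mid\cA)=0$, we can write
$\det_R(1-t\phi_\fq\mid\cA)=(t-1)Q_\fq(t)$. The operator $Q_\fq(\phi_\fq^{-1})$
induces an isomorphism $\cA/(\phi_\fq-1)\cA\simeq\cA^{\phi_\fq=1}$
\cite[Lem.~1.2.3]{MRkoly}. Fix a basis of $\cA^{\phi_\fq=1}$. As $\phi_\fq-1$ has
free cokernel, its kernel and cokernel commute with base change, and so
$(T\otimes N)^{\phi_\fq=1}=N$ for any finite $R$-module $N$.

Because $M\mid\N\fq-1$, a cocycle $h:G_{K_\fq}\to T\otimes N$ is determined by
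$h(\phi_\fq)\in T\otimes N$ and $h(\sigma_\fq)\in(T\otimes N)^{\phi_\fq=1}$, and these
values are arbitrary. Hence the maps
\[
f_\fq(h):=Q_\fq(\phi_\fq^{-1})h(\phi_\fq),\qquad s_\fq(h):=h(\sigma_\fq)
\]
give an isomorphism $H^1(K_\fq,T\otimes N)\simeq N^2$ that is natural in $N$. The
kernel of $s_\fq$ is the unramified submodule, and the kernel of $f_\fq$ is the
transverse submodule. After trivializing $G_\fq$ by $\sigma_\fq$, the maps $s_\fq$
and $f_\fq$ give the maps $v_\fq$ and $\varphi_\fq^{\rm fs}$ of \cite[\S5.1]{BSS}.

The element $P_\fq(\phi_\fq^{-1})$ vanishes in $R$. So for each $\fl\in\cP$ there is a
unique $\pi_{\fq\fl}\in R$ with
\begin{equation}\label{pi}
P_\fq(\phi_\fq^{-1})=\pi_{\fq\fl}(\sigma_\fl-1)\quad\text{in }
\Lambda_{E(\fl)}/(M,(\sigma_\fl-1)^2).
\end{equation}
One has $\pi_{\fq\fq}=0$, since the subgroup of $\cG_{E(\fq)}$ generated by
$\phi_\fq$ injects into $\cG_E$. We write $\pi_\fn$ for the matrix
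$(\pi_{\fq\fl})_{\fq,\fl\mid\fn}$, with $\det\pi_1=1$.

\subsection{Cohomology in the tower}
Let $L=FK_\infty$ with $F\in\Omega$, put $\Gamma:=\Gal(L/F)$, and let $v\nmid p$ be a
finite place. Suppose that $L/F'$ is unramified above $v$ for some $F'\in\Omega$
inside $L$. Then the cosets of $\Gal(L/F')$ in $\cG_L$ have an $I_v$-stable set of
representatives. This gives an isomorphism of $\ZZ_p[[\Gal(L/F')]]$-modules
\begin{equation}\label{split}
T\otimes\Lambda_L\simeq(T\otimes\Lambda_{F'})\otimes_{\ZZ_p}\ZZ_p[[\Gal(L/F')]]
\end{equation}
under which $I_v$ acts through the first factor. The next result is well known
(compare \cite[App.~B]{R}).

\begin{lemma}\label{tower}
Let $\phi\in G_{K_v}$ be a Frobenius lift.
\begin{itemize}
\item[(i)] If a $\Lambda_L$-module $N$ is free of finite rank over $\ZZ_p[[\Gamma]]$
or over $(\ZZ/M)[[\Gamma]]$, then $\phi-1$ is injective on $T\otimes N$ and on
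$T(-1)\otimes N$.
\item[(ii)] Every class in $H^1(K_v,T\otimes\Lambda_L)$ restricts to zero on $I_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Some power $\psi$ of $\phi$ maps to an element $\gamma\neq1$ of $\Gamma$. Let
$f\in\ZZ_p[t]$ be monic. Then $f(\gamma)$ is non-zero in the domain
$\mathbb{F}_p[[\Gamma]]$, and so is injective on $W\otimes_{\ZZ_p}\ZZ_p[[\Gamma]]$ for
every finitely generated $\ZZ_p$-module $W$.

In (i), $\psi$ acts as $\psi\otimes\gamma^{-1}$. A fixed vector is therefore killed by
$f(\gamma)$, where $f$ is a monic polynomial that annihilates $\psi$ on the first
factor, and so is zero.

For (ii), use \eqref{split} with $F'=F$. It identifies $H^1(I_v,T\otimes\Lambda_L)$
with $W\otimes_{\ZZ_p}\ZZ_p[[\Gamma]]$, where $W=H^1(I_v,T\otimes\Lambda_F)$ is finitely
generated. Again $\psi$ acts as $\psi\otimes\gamma^{-1}$ and so fixes only zero. But it
fixes every class restricted from $G_{K_v}$.
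\end{proof}

\section{Coherent families}\label{sec coherent}

\subsection{Definition}\label{sec def coherent}
Fix $\fn\in\cN(\cP)$. For $\fd\mid\fn$ put $L_\fd:=E(\fd)K_\infty$, and set
$\Lambda:=\Lambda_{L_\fn}$ and $\Gamma:=\Gal(L_\fn/E(\fn))$. Identifying $G_\fq$ with
the inertia group at $\fq$, we have
\[
\Gal(L_\fn/E)=\Gamma\times\prod_{\fq\mid\fn}G_\fq.
\]
Define elements of $\Lambda$ by
\[
x_\fq:=1-\sigma_\fq,\quad P_\fq:=P_\fq(\phi_\fq^{-1}),\quad
x_\fd:=\prod_{\fq\mid\fd}x_\fq,\quad P_\fd:=\prod_{\fq\mid\fd}P_\fq.
\]
Since $M$ divides each $|G_\fq|$, the ring $B:=\Lambda/(M,x_\fq^2:\fq\mid\fn)$ is free
of finite rank over the truncated polynomial ring
\[
C:=(\ZZ/M)[[\Gamma]][x_\fq:\fq\mid\fn]/(x_\fq^2:\fq\mid\fn).
\]
As $p$ is odd, the norm element $\N_\fq$ of $G_\fq$ satisfies
\begin{equation}\label{norm}
\N_\fq=|G_\fq|-\binom{|G_\fq|}{2}x_\fq=0\quad\text{in }B.
\end{equation}

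Let $V$ be a $B$-module that is free over $C$. We set
\[
V_\fd:=V/(x_\fq:\fq\mid\fn/\fd)V
\]
and write $\oV_\fd$ for the $\Gamma$-coinvariants of $V_\fd$. Then
$\oV_1=V\otimes_BR$, and multiplication by $x_\fd$ induces an injection
$\oV_1\to\oV_\fd$.

\begin{definition}
A family $\mathbf{g}=(g_\fd\in V_\fd)_{\fd\mid\fn}$ is {\it coherent} if $g_\fd$ maps
to $P_\fq g_{\fd/\fq}$ in $V_{\fd/\fq}$ whenever $\fq\mid\fd$.
\end{definition}

\subsection{Expansions}

\begin{lemma}\label{expansion}
For each coherent family there are elements $a_\fe\in V$, indexed by $\fe\mid\fn$,
such that
\begin{equation}\label{exp}
g_\fd=\sum_{\fe\mid\fd}x_\fe P_{\fd/\fe}\,a_\fe\quad\text{for all }\fd.
\end{equation}
The same holds, for a fixed $\fm\mid\fn$, for families
$(g_\fd\in V_{\fd\fm})_{\fd\mid\fn/\fm}$ in which $g_\fd$ maps to
$P_\fq g_{\fd/\fq}$ for all $\fq\mid\fd$.
\end{lemma}

\begin{proof}
Suppose that the $a_\fe$ have been found for all proper divisors $\fe$ of $\fd$. Modulo
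$x_\fq$, for $\fq\mid\fd$, the element
$g_\fd-\sum_{\fe\mid\fd,\,\fe\neq\fd}x_\fe P_{\fd/\fe}a_\fe$ becomes
\[
P_\fq\Big(g_{\fd/\fq}-\sum_{\fe\mid\fd/\fq}x_\fe P_{\fd/\fq\fe}\,a_\fe\Big)=0.
\]
It is thus divisible by each such $x_\fq$. As $V$ is free over $C$, it is of the form
$x_\fd a_\fd$.
\end{proof}

The coefficients $a_\fe$ are not unique, but their images $\bar a_\fe$ in $\oV_1$ are.

\begin{lemma}\label{coefficients}
Let $\mathbf{g}$ be a coherent family with expansion \eqref{exp}.
\begin{itemize}
\item[(i)] The image of $g_\fd$ in $\oV_\fd$ is $x_\fd g'_\fd$ for a unique
$g'_\fd\in\oV_1$.
\item[(ii)] For each $\fm\mid\fn$ one has
$\bar a_\fm=\sum_{\fd\mid\fm}\det(\pi_{\fm/\fd})\,g'_\fd$.
\end{itemize}
\end{lemma}

\begin{proof}
Take indeterminates $y_\fl$ for $\fl\mid\fn$ and put
$\lambda_\fq:=-\sum_{\fl\mid\fn}\pi_{\fq\fl}y_\fl$. Define $y_\fd$ and $\lambda_\fd$ as
products, and let $[y_\fd]$ denote extraction of the coefficient of $y_\fd$.

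Let $I$ be the ideal of $\oB_\fd$ generated by the $x_\fl$, so that
$I^{\nu(\fd)+1}=0$. By \eqref{pi}, $P_\fq$ lies in $I$ and is congruent to
$\lambda_\fq(x)$ modulo $I^2$. Each $x_\fe P_{\fd/\fe}$ is a product of $\nu(\fd)$
elements of $I$. So (i) holds with
\[
g'_\fd=\sum_{\fe\mid\fd}\big([y_{\fd/\fe}]\lambda_{\fd/\fe}\big)\,\bar a_\fe.
\]
Substitute this in the right hand side of (ii). With $\fb:=\fm/\fe$, the coefficient of
$\bar a_\fe$ is
\[
\sum_{\fd\mid\fb}\det(\pi_{\fb/\fd})\,[y_\fd]\lambda_\fd
=[y_\fb]\det\big(\delta_{\fq\fl}\lambda_\fq+\pi_{\fq\fl}y_\fl\big)_{\fq,\fl\mid\fb},
\]
by the expansion of the last determinant in principal minors. We may set $y_\fl=0$ for
$\fl\nmid\fb$ without changing this coefficient. Every row of the matrix then sums to
zero. So the coefficient is $0$ if $\fb\neq1$, and it is $1$ if $\fb=1$.
\end{proof}

We can therefore define $\kappa_\fm(\mathbf{g}):=\bar a_\fm$, using any expansion. This
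construction commutes with $B$-linear maps, since these carry expansions to expansions.

\section{Euler systems and Kolyvagin systems}\label{sec euler}

\subsection{Definitions}
Let $r\geq1$. The module $\ES_r(T,\cK)$ consists of the families of elements
$c_F\in\bigcap^r_{\Lambda_F}H^1(\cO_{F,S(F)},T)$, for $F\in\Omega$, such that
\[
{\rm Cor}_{F'/F}(c_{F'})=\Big(\prod_{\fq\in S(F')\setminus S(F)}
P_\fq(\Fr_\fq^{-1})\Big)c_F\qquad(F\subseteq F').
\]

For $K\subseteq F\subseteq E$, the Selmer structure $\cF_\can$ on $A_F$ is defined as
follows. At $v\mid p\infty$ the local condition is the image of
$H^1(K_v,T\otimes\Lambda_F)$. At other places it is the image of the classes that become
unramified after inverting $p$. The structure $\cF'$ is the same, except that the condition
at $v\mid p$ is the whole of $H^1(K_v,A_F)$.

Let $\cF$ be one of these structures, and let $\cF(\fn)$ be obtained from it by using the
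transverse condition at the primes of $\fn$. For $\cQ\subseteq\cP$, the module
$\KS_r(A_F,\cF,\cQ)$ consists of the families
\[
\kappa_\fn\in{\bigcap}^r_{R_F}H^1_{\cF(\fn)}(K,A_F)\otimes\bigotimes_{\fq\mid\fn}G_\fq
\qquad(\fn\in\cN(\cQ))
\]
that satisfy the finite-singular relation $s_\fq(\kappa_\fn)=f_\fq(\kappa_{\fn/\fq})$ for
all $\fq\mid\fn$. Here and below we use the generators $\sigma_\fq$ to suppress the
factors $G_\fq$.

\subsection{Construction of Kolyvagin systems}\label{sec construction}
Fix $c\in\ES_r(T,\cK)$ and $\fn\in\cN(\cP)$. We use the notation of
\S\ref{sec coherent} and put $X:=X_{L_\fn,S_\fn}$.

All fields $F\in\Omega$ between $E(\fd)$ and $L_\fd$ have $S(F)=S_\fd$. By
\S\ref{sec bidual} the corresponding $c_F$ have a limit
$c_\fd\in\Alt^r(X,\Lambda_{L_\fd})$, and $c_\fd$ projects to $P_\fq c_{\fd/\fq}$. So the
values of the $c_\fd$ at any point of $X^r$ form a coherent family in $B$. By
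Lemma~\ref{coefficients}(i) there is a unique $\kappa'(c_\fd)\in\Alt^r(X,R)$ with
\begin{equation}\label{leading}
c_\fd=x_\fd\,\kappa'(c_\fd)\quad\text{in }\Alt^r(X,\oB_\fd).
\end{equation}
It depends only on $c_{E(\fd)}$, and not on $\fn$.

This is the usual Kolyvagin derivative. Indeed, the operator
$D_\fq=\sum_{i=1}^{|G_\fq|-1}i\sigma_\fq^i$ satisfies $x_\fq D_\fq=\N_\fq-|G_\fq|$.
Modulo $M$ it sends $x_\fq$ to $\N_\fq$ and $x_\fq^2$ to $0$. So
$(\prod_{\fq\mid\fd}D_\fq)c_{E(\fd)}\equiv(\prod_{\fq\mid\fd}\N_\fq)\kappa'(c_\fd)$
modulo $M$, which by Remark~\ref{maps} is the definition in \cite[\S6.3]{BSS}. We now set
\begin{equation}\label{formula}
\kappa(c)_\fn:=\sum_{\fd\mid\fn}\det(\pi_{\fn/\fd})\,\kappa'(c_\fd).
\end{equation}
This is the formula of \cite[\S6.4]{BSS}, where the element
$\det(\pi_\fn)\prod_{\fq\mid\fn}(\sigma_\fq-1)$ is denoted by $\cD_\fn$. Replacing
$\sigma_\fq$ by another generator $\sigma_\fq^i$, for some $\fq\mid\fn$, divides
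\eqref{formula} by $i$. Hence $\kappa(c)_\fn\otimes\bigotimes_{\fq\mid\fn}\sigma_\fq$ is
independent of the choice of generators.

Let $M_0$ be the exponent of the torsion subgroup of $\bigoplus_{v\mid p}H^2(K_v,\cT)$. Let
$\cP_0$ be the set of $\fq\in\cP$ for which $MM_0$ divides both $|G_\fq|$ and the element
$P_\fq(\Fr_\fq^{-1})$ of $\Lambda_E$. It contains the set defined as $\cP$ is but with
$MM_0$ in place of $M$.

\begin{theorem}\label{main}
For each $c\in\ES_r(T,\cK)$ the following claims hold.
\begin{itemize}
\item[(i)] The family $\kappa(c)$ belongs to $\KS_r(\cA,\cF',\cP)$.
\item[(ii)] Its restriction to $\cN(\cP_0)$ belongs to $\KS_r(\cA,\cF_\can,\cP_0)$.
\end{itemize}
\end{theorem}

Let $K\subseteq F\subseteq E$. Composition of forms with $R\to R_F$ respects the local
conditions and the maps $f_\fq$ and $s_\fq$. So the theorem gives the two homomorphisms of
Theorem~\ref{intro1} for $A=A_F$, and in particular
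\[
\cD_r:\ES_r(T,\cK)\to\KS_r(A_F,\cF_\can,\cP_0).
\]
This map is $\Lambda_\cK$-linear, and $\cD_r(c)_1$ is the reduction of $c_F$.

\subsection{The proof of Theorem \ref{main}}\label{sec proof}
Fix $\fn$ and $\xi\in X^{r-1}$. For $\fd\mid\fn$ put $\TT_\fd:=T\otimes\Lambda_{L_\fd}$ and
consider the cocycles
\[
z_\fd:=(c_\fd)_\xi:G_K\to\TT_\fd,\qquad k_\fd:=(\kappa(c)_\fd)_\xi:G_K\to\cA.
\]
By Proposition~\ref{dictionary}, it suffices to show that $k_\fn$ satisfies the local
conditions and that $s_\fq(k_\fn)=f_\fq(k_{\fn/\fq})$ for $\fq\mid\fn$. There is nothing to
check at archimedean places, as $p$ is odd.

For each $g\in G_K$ the values $z_\fd(g)$ form a coherent family $\mathbf{z}(g)$ in
$V:=T\otimes B$. By \eqref{leading}, \eqref{formula} and Lemma~\ref{coefficients}(ii),
\begin{equation}\label{values}
k_\fm(g)=\kappa_\fm(\mathbf{z}(g))\qquad(\fm\mid\fn).
\end{equation}

\subsubsection{Primes dividing $\fn$}
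Let $\fq\mid\fn$, and write $\phi=\phi_\fq$ and $\sigma=\sigma_\fq$. Since $M\mid\N\fq-1$, we
have $\det_B(1-t\phi\mid V)=P_\fq+(t-1)\widetilde Q(t)$ for a polynomial $\widetilde Q$ that
lifts $Q_\fq$. Put $\Delta_\fq:=\phi^{-1}\widetilde Q(\phi^{-1})$. The Cayley--Hamilton
theorem gives
\begin{equation}\label{adjugate}
\Delta_\fq(\phi-1)=(\phi-1)\Delta_\fq=P_\fq\quad\text{on }V.
\end{equation}
On $\cA$, where $P_\fq=0$, it follows that $\Delta_\fq=\phi\Delta_\fq=Q_\fq(\phi^{-1})$.

Let $\fd\mid\fn/\fq$. Since $I_\fq$ acts trivially on $\TT_\fd$, Lemma~\ref{tower}(ii) gives
$z_\fd(\sigma)=0$. By the same lemma, the restriction of $z_{\fd\fq}$ to $G_{K_\fq}$ is the
sum of a coboundary and a cocycle that vanishes on $I_\fq$. The latter takes values in
$\TT_{\fd\fq}^{I_\fq}=\N_\fq\TT_{\fd\fq}$, which maps to zero in $V_{\fd\fq}$ by
\eqref{norm}. Also $\sigma$ acts on $V$ as $(1-x_\fq)^{-1}=1+x_\fq$. So there is
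$w_\fd\in V_{\fd\fq}$ with
\begin{equation}\label{coboundary}
z_{\fd\fq}(\phi)=(\phi-1)w_\fd,\qquad z_{\fd\fq}(\sigma)=x_\fq w_\fd\qquad\text{in }V_{\fd\fq}.
\end{equation}

By Lemma~\ref{tower}(i), $\phi-1$ is injective on every $V_\fm$. Cancelling it from the
coherence relations for $\mathbf{z}(\phi)$, we find that $w_\fd$ maps to
$P_\fl w_{\fd/\fl}$ for each $\fl\mid\fd$ and, by \eqref{adjugate}, that $w_\fd$ maps to
$\Delta_\fq z_\fd(\phi)$ in $V_\fd$. Lemma~\ref{expansion}, with $\fm=\fq$, now gives
$w_\fd=\sum_{\fe\mid\fd}x_\fe P_{\fd/\fe}b_\fe$ for suitable $b_\fe\in V$. Therefore
\begin{align*}
z_\fd(\sigma)&=0,&
z_{\fd\fq}(\sigma)&=\sum_{\fe\mid\fd}x_{\fe\fq}P_{\fd/\fe}\,b_\fe,\\
\Delta_\fq z_\fd(\phi)&=\sum_{\fe\mid\fd}x_\fe P_{\fd/\fe}\,b_\fe,&
\Delta_\fq z_{\fd\fq}(\phi)&=\sum_{\fe\mid\fd}x_\fe P_{\fd\fq/\fe}\,b_\fe.
\end{align*}
The first row is an expansion of $\mathbf{z}(\sigma)$, with coefficient $0$ at $\fe$ and
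$b_\fe$ at $\fe\fq$. The second is an expansion of $\Delta_\fq\mathbf{z}(\phi)$, with
coefficient $b_\fe$ at $\fe$ and $0$ at $\fe\fq$. Taking $\fe=\fn/\fq$ and using
\eqref{values}, we obtain
\[
f_\fq(k_\fn)=0\qquad\text{and}\qquad s_\fq(k_\fn)=\bar b_{\fn/\fq}=f_\fq(k_{\fn/\fq}).
\]
These are the transverse condition and the finite-singular relation.

\subsubsection{Primes not dividing $p\fn$}
Let $v\nmid p\fn$ be finite, and let $Z(\fd)$ be the module of continuous cocycles
$G_{K_v}\to\TT_\fd$. A cocycle that vanishes on $I_v$ is given by an arbitrary value in
$\TT_\fd^{I_v}$ at Frobenius. The coboundaries on $I_v$ form the module
$\TT_\fd/\TT_\fd^{I_v}$. So Lemma~\ref{tower}(ii) gives exact sequences
\[
0\to\TT_\fd^{I_v}\to Z(\fd)\to\TT_\fd/\TT_\fd^{I_v}\to0.
\]
By \eqref{split} with $F'=E$, the outer terms are obtained from the free $\ZZ_p$-modules
$\cT^{I_v}$ and $\cT/\cT^{I_v}$ by tensoring with $\ZZ_p[[\Gal(L_\fd/E)]]$, compatibly in
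$\fd$. Hence $Z(\fn)$ is free over $\ZZ_p[[\Gal(L_\fn/E)]]$, and $Z(\fd)$ is its quotient by
the $x_\fq$ with $\fq\mid\fn/\fd$.

The restrictions of the $z_\fd$ to $G_{K_v}$ thus form a coherent family in the $C$-free
module $Z(\fn)\otimes_\Lambda B$. Let $a\in Z(\fn)$ lift the coefficient at $\fn$ of an
expansion of this family. Evaluation at $g\in G_{K_v}$ is linear, so by \eqref{values} the
image of $a(g)$ in $\cA$ is $k_\fn(g)$. The class of $a$ is unramified by
Lemma~\ref{tower}(ii). Its image in $H^1(K_v,\cT)$ is therefore an unramified class that lifts
$k_\fn$. This completes the proof of claim (i).

\subsubsection{Primes dividing $p$}
Let $v\mid p$ and $\fn\in\cN(\cP_0)$. The derivation of \eqref{leading} used only that $M$
divides $|G_\fq|$ and the image of $P_\fq$ in $\Lambda_E$. It therefore applies with $MM_0$ in
place of $M$. So each $\kappa'(c_\fd)_\xi$, and hence also $k_\fn$, is the reduction of a class
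with coefficients in $\cT/MM_0$. The connecting map $H^1(K_v,\cA)\to H^2(K_v,\cT)$ sends such
a reduction to $M_0$ times a torsion element, which is zero. Thus $k_\fn$ lifts to
$H^1(K_v,\cT)$. This proves claim (ii). \qed

\subsection{The condition at $p$}\label{sec example}
We show that $\cP_0$ cannot in general be replaced by $\cP$ in Theorem~\ref{main}(ii). This
subsection is not used elsewhere.

Take $K=E=\QQ$, $p=M=5$, $r=1$, $T=\ZZ_5(5)$ and $S=\{5,\infty\}$, and let $\cK$ be the maximal
abelian pro-$5$ extension of $\QQ$. Then $\cA\simeq\mu_5$ and $11\in\cP$. Since $\cK$ is totally
real and $\Fr_\ell$ acts on $T$ as $\ell^5$, all hypotheses of \cite[Th.~6.12]{BSS} hold.

For $F\in\Omega$ choose $m$, divisible by exactly the primes in $S(F)$, with
$F\subseteq\QQ(\mu_m)$. The elements $\N_{\QQ(\mu_m)/F}(1-e^{2\pi i/m})$ form an Euler system
for $\ZZ_5(1)$ whose value at $\QQ$ is $5$. The character $\chi_{\rm cyc}^4$ factors through
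$\Gal(\QQ_\infty/\QQ)$ and is trivial modulo $5$. For $L=F\QQ_\infty$, the automorphism
$g\mapsto\chi_{\rm cyc}^{-4}(g)g$ of $\Lambda_L$ identifies $\ZZ_5(1)\otimes\Lambda_L$ with
$T\otimes\Lambda_L$ and carries $1-\Fr_\ell^{-1}$ to $P_\ell(\Fr_\ell^{-1})$. We so obtain
$c\in\ES_1(T,\cK)$ for which $\kappa(c)_1$ is the class of $5$ in
$\QQ^\times/(\QQ^\times)^5$.

Suppose that $\kappa\in\KS_1(\cA,\cF_\can,\cP)$ has $\kappa_1=5$. Since $5$ is not a fifth power
modulo $11$, the finite-singular relation gives $\kappa_{11}=5^a11^b$ with $5\nmid b$. By local
duality $H^2(\QQ_5,T)$ has order $5$. So the image of $H^1(\QQ_5,T)$ has index $5$ in the group
$\QQ_5^\times/(\QQ_5^\times)^5$ of order $25$. This image contains $5$, and is therefore generated
by it. But $11$ is not a fifth power in $\ZZ_5^\times$, so $\kappa_{11}$ violates the condition at
$5$. Hence no such $\kappa$ exists.

\section{Surjectivity of the derivative}\label{sec surj}

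\subsection{Hypotheses and statement}
In this section $\cR$ is local, with residue field $\Bbbk$, and $\oA:=T\otimes\Bbbk$. Let $K'$ be
the compositum of $K_M$ and the field cut out by $\cA$. The following conditions are
\cite[Hyp.~3.2 and 3.3]{BSS}, in which the coefficient ring is also local, together with
conditions (a) and (b) of \cite[Cor.~6.17]{BSS}.

\begin{hypothesis}\label{hyp surj}\
\begin{itemize}
\item[(i)] $\oA$ is irreducible, and $H^0(K,\oA)=H^0(K,\oA^*(1))=0$.
\item[(ii)] $\cA/(\tau-1)\cA\simeq R$ for some $\tau\in G_{K_M}$.
\item[(iii)] $H^1(K'/K,\cA)=H^1(K'/K,\cA^*(1))=0$.
\item[(iv)] $\bigoplus_{v\mid\infty}H^0(K_v,T^*(1))$ is free of rank $r$ over $\cR$.
\item[(v)] $H^0(K_v,\cA^*(1))=0$ for all finite $v\in S$.
\end{itemize}
\end{hypothesis}

We assume this from now on. By (v), local duality and Nakayama's lemma, the groups $H^2(K_v,\cT)$
and $H^2(K_v,\oA)$ vanish for finite $v\in S$. In particular $M_0=1$ and $\cP_0=\cP$.

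Let $\cP_\tau\subseteq\cP$ be the set of primes outside $S$ whose Frobenius in $\Gal(K'/K)$ is
conjugate to $\tau$. Fix any set $\cQ$ with $\cP_\tau\subseteq\cQ\subseteq\cP$ and any field $F$
with $K\subseteq F\subseteq E$, and put $\KS:=\KS_r(A_F,\cF_\can,\cQ)$.

\begin{theorem}\label{surj}
The $R_F$-module $\KS$ is free of rank one, and $\cD_r:\ES_r(T,\cK)\to\KS$ is surjective.
\end{theorem}

We deduce this from two propositions, which are proved in \S\ref{sec socle} and
\S\ref{sec primitive}.

\begin{proposition}\label{socle}
The socle of $\KS$ has dimension at most one over $\Bbbk$.
\end{proposition}

\begin{proposition}\label{primitive}
There are $c\in\ES_r(T,\cK)$ and $\fn\in\cN(\cP_\tau)$ such that the form $\kappa'(c_\fn)$ takes a
value in $R^\times$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{surj}]
Take $c$ and $\fn$ as in Proposition~\ref{primitive}, with $\fn$ minimal. By \eqref{formula},
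$\kappa(c)_\fn$ also takes a unit value. So $\cD_r(c)$ generates a submodule of $\KS$ isomorphic to
$R_F$, which is a direct summand because $R_F$ is self-injective. By Proposition~\ref{socle} a
complement has zero socle. As $R_F$ is artinian, that complement is zero.
\end{proof}

\subsection{Chebotarev density and global duality}

\begin{lemma}\label{chebotarev}
Given non-zero classes $h,h'\in H^1(K,\oA)$ and $\eta\in H^1(K,\oA^*(1))$, there are infinitely many
$\fq\in\cP_\tau$ at which all three have non-zero localization.
\end{lemma}

\begin{proof}
Let $Y$ be $\oA$ or $\oA^*(1)$. It embeds in $\cA$ or $\cA^*(1)$, with a quotient all of whose
composition factors are isomorphic to $Y$. Hence $H^1(K'/K,Y)=0$ by
Hypothesis~\ref{hyp surj}(i) and (iii). For a non-zero $a\in H^1(K,Y)$, the set $a(G_{K'})$ is thus
non-zero and $G_K$-stable, and so spans $Y$. It follows that the homomorphism
\[
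\ell_a:G_{K'}\to Y/(\tau-1)Y\simeq\Bbbk
\]
induced by $a$ is non-zero. The set $Z_a$ of $\gamma\in G_{K'}$ with $a(\tau\gamma)\in(\tau-1)Y$ is
empty or a coset of $\ker\ell_a$, and so has measure at most $1/p$.

Suppose that $Z_h$, $Z_{h'}$ and $Z_\eta$ cover $G_{K'}$. Then $p=3$ and they are disjoint cosets of
normal subgroups of index three. Disjointness forces these subgroups to coincide. So $\ell_{h'}$ is a
$\Bbbk^\times$-multiple of $\ell_h$, and $h'$ is the same multiple of $h$. But then $Z_h=Z_{h'}$, a
contradiction.

We may thus choose $\gamma$ outside all three sets. The primes with Frobenius conjugate to
$\tau\gamma$, in a finite Galois extension of $K$ that contains $K'$ and through which the cocycles
factor, have the required property.
\end{proof}

We use the following standard consequences of duality (see \cite[Chap.~VII and VIII]{NSW}).

The first is {\it reciprocity}: the local pairings of a class in $H^1(K,\oA)$ with a class in
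$H^1(K,\oA^*(1))$ sum to zero. At $\fq\in\cP$ the two unramified subspaces are lines, each the
annihilator of the other. So if $s_\fq(h)\neq0$, and $\eta$ is unramified and non-zero at $\fq$, then
their pairing at $\fq$ is non-zero.

The second is the Greenberg--Wiles formula \cite[Th.~8.7.9]{NSW}. In view of
Hypothesis~\ref{hyp surj}(i), it says that the dimension of the Selmer group of $\oA$ with local
conditions $W_v$, minus that of the dual Selmer group, is $\sum_v(\dim W_v-\dim H^0(K_v,\oA))$. If no
condition is imposed on $S$, then the local Euler characteristic formula shows that the places in $S$
contribute
\begin{equation}\label{rank}
[K:\QQ]\dim\oA-\sum_{v\mid\infty}\dim H^0(K_v,\oA)=\sum_{v\mid\infty}\dim H^0(K_v,\oA^*(1))=r.
\end{equation}

For $\fn\in\cN(\cQ)$ and $\fq\mid\fn$ put
\begin{align*}
H(\fn)&:=\{h\in H^1(\cO_{K,S_\fn},\oA):f_\fl(h)=0\text{ for all }\fl\mid\fn\},\\
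H_\fq(\fn)&:=H(\fn)\cap\ker s_\fq=H(\fn/\fq)\cap\ker f_\fq.
\end{align*}
Let $H^*(\fn)$ and $H^*_\fq(\fn)$ be the corresponding dual Selmer groups. Their classes vanish locally
on $S$. The second has no condition at $\fq$, and contains both $H^*(\fn)$ and $H^*(\fn/\fq)$. The
formula gives
\begin{equation}\label{dimension}
\dim H(\fn)=r+\dim H^*(\fn),\qquad\dim H_\fq(\fn)=r-1+\dim H^*_\fq(\fn).
\end{equation}

\subsection{The proof of Proposition \ref{socle}}\label{sec socle}
Let $\kappa$ lie in the socle of $\KS$. Its forms take values in the socle of $R_F$, which we identify
with $\Bbbk$. By Proposition~\ref{dictionary} and the naturality of $f_\fq$ and $s_\fq$, we then have
$\kappa_\fn\in\bigwedge^r_\Bbbk H(\fn)$ and $s_\fq(\kappa_\fn)=f_\fq(\kappa_{\fn/\fq})$.

Call $\fn$ a {\it core vertex} if $H^*(\fn)=0$. In this case $\bigwedge^rH(\fn)$ is a line. It therefore
suffices to show that $\kappa$ vanishes away from the core vertices, and that it vanishes at all of them
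if it vanishes at one.

Suppose first that $h:=(\kappa_\fn)_\xi$ is non-zero for some $\xi$, and that $H^*(\fn)$ contains a class
$\eta\neq0$. By Lemma~\ref{chebotarev}, choose $\fq\nmid\fn$ at which both are non-zero. The class
$(\kappa_{\fn\fq})_\xi\in H(\fn\fq)$ has singular part $f_\fq(h)\neq0$ at $\fq$. Its local pairing with
$\eta$ is thus non-zero at $\fq$ and zero elsewhere, contrary to reciprocity. So $\kappa$ is supported on
core vertices.

Now join $\fn$ to $\fn/\fq$ whenever $H^*_\fq(\fn)=0$. In that case both are core vertices and, by
\eqref{dimension}, $s_\fq$ is non-zero on $H(\fn)$ and $f_\fq$ is non-zero on $H(\fn/\fq)$. Contraction by
a non-zero linear form is injective on a top exterior power. Hence $\kappa_\fn=0$ if and only if
$\kappa_{\fn/\fq}=0$. From \eqref{dimension} we also obtain a criterion.
\begin{itemize}
\item[($*$)] If one of $\fn$ and $\fn/\fq$ is a core vertex whose group $H$ contains a class that is
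non-zero at $\fq$, then the two are joined.
\end{itemize}

It remains to connect any two distinct core vertices $\fn$ and $\fn'$ by a path. We use induction on the
number of primes that divide exactly one of them. By symmetry we may assume that there is a prime $\fl$
dividing $\fn$ but not $\fn'$. If $H^*_\fl(\fn)=0$, we replace $\fn$ by $\fn/\fl$.

Otherwise choose non-zero classes $\eta\in H^*_\fl(\fn)$, $h\in H(\fn)$ and $h'\in H(\fn')$, and a prime
$\fq\nmid\fn\fn'$ in $\cP_\tau$ at which all three are non-zero. By ($*$), $\fn$ is joined to $\fn\fq$ and
$\fn'$ to $\fn'\fq$. In particular some $h''\in H(\fn\fq)$ has $s_\fq(h'')\neq0$. Its local pairing with
$\eta$ is non-zero at $\fq$, and zero away from $\fq$ and $\fl$. By reciprocity $h''$ is non-zero at $\fl$,
and so $\fn\fq$ is joined to $\fn\fq/\fl$ by ($*$). The inductive hypothesis now applies to $\fn\fq/\fl$
and $\fn'\fq$. \qed

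\subsection{The proof of Proposition \ref{primitive}}\label{sec primitive}

\subsubsection{The Euler system}
We give the construction of \cite{BS} in the language of forms. Let $L$ range over the finite extensions of
$K_\infty$ in $\cK$. The ring $\Lambda_L$ is local, so the complex in the proof of
Proposition~\ref{universal} is free. By \eqref{rank} and the global Euler characteristic formula it has the
form $\partial:\Lambda_L^{b+r}\to\Lambda_L^b$. Thus $X_{L,U}$ is the quotient of $\Lambda_L^{b+r}$ by the
rows $\partial_1,\dots,\partial_b$ of $\partial$, and the formula
\[
\theta_{L,U}(\xi_1,\dots,\xi_r):=\det(\partial_1,\dots,\partial_b,\xi_1,\dots,\xi_r)
\]
defines an element of $\Alt^r(X_{L,U},\Lambda_L)$. Any such complex is the sum of a minimal one, unique up
to isomorphism, and copies of the identity map of $\Lambda_L$. So, up to a unit, $\theta_{L,U}$ is
independent of choices and is compatible with projection to a smaller $L$.

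Let $\fq\notin U$ and $\TT:=T\otimes\Lambda_L$. By the localization triangle, the cone of
$R\Gamma(\cO_{K,U},\TT)\to R\Gamma(\cO_{K,U\cup\{\fq\}},\TT)$ is the complex
$1-\Fr_\fq:\TT(-1)\to\TT(-1)$ in degrees one and two. The complex for $U\cup\{\fq\}$ can thus be taken to be
block triangular, with diagonal blocks $\partial$ and $1-\Fr_\fq$. Hence
$\theta_{L,U\cup\{\fq\}}=P_\fq(\Fr_\fq^{-1})\,\theta_{L,U}$ up to a unit. The factor $P_\fq(\Fr_\fq^{-1})$ is
not a zero divisor in $\Lambda_L$, because by Lemma~\ref{tower}(i) it is the determinant of an injective
endomorphism.

The forms $\theta_{L,S(L)}$ therefore satisfy the Euler system relations up to units. Choose a chain
$L^1\subseteq L^2\subseteq\cdots$ of such fields with union $\cK$. Since units lift along
$\Lambda_{L^{i+1}}\to\Lambda_{L^i}$, we can successively choose unit multiples $c_{L^i}$ of
$\theta_{L^i,S(L^i)}$ that satisfy the relations exactly. For $L\subseteq L^i$, the projection of $c_{L^i}$ is
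the appropriate product of Euler factors times a unit multiple $c_L$ of $\theta_{L,S(L)}$. As Euler factors can
be cancelled, $c_L$ is independent of $i$, and the $c_L$ satisfy all the relations. Projecting
$c_{F'K_\infty}$ to $\Lambda_{F'}$ for each $F'\in\Omega$ gives an element $c$ of $\ES_r(T,\cK)$.

\subsubsection{The derivative}
Put $\nu:=\dim H^*(1)$, so that $\dim H(1)=\nu+r$. We choose $\nu$ primes of $\cP_\tau$ in succession. At each
step we take non-zero classes in $H(1)$ and $H^*(1)$ that vanish at the primes already chosen, and use
Lemma~\ref{chebotarev} to find a prime at which neither vanishes. Let $\fn$ be the product of these primes.

The forms $f_\fq$ with $\fq\mid\fn$ are then linearly independent on $H(1)$, and $H^*(1)$ maps isomorphically
to the sum of the unramified lines at these primes. By reciprocity, each $s_\fq$ vanishes on
$H^1(\cO_{K,S_\fn},\oA)$, and so this group is equal to $H(1)$. In the notation of
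\S\ref{sec def coherent} and \S\ref{sec construction}, the minimal complex for $(L_\fn,S_\fn)$ thus has
$b=\nu$, and
\[
X\otimes_\Lambda\Bbbk=\Bbbk^{\nu+r}=\Hom_\Bbbk(H(1),\Bbbk).
\]

We now exhibit $\nu$ relations in $X_B:=X\otimes_\Lambda B$. Regard the universal cocycle $u$ as taking values
in $T\otimes X_B$, and let $\fq\mid\fn$. On $G_{K_\fq}$ it factors through the tame quotient, in which
$\phi_\fq\sigma_\fq=\sigma_\fq^{\N\fq}\phi_\fq$. The element $\sigma_\fq$ acts as $1+x_\fq$, and $M$ divides
both $\N\fq-1$ and $\binom{\N\fq}{2}$. So applying $u$ to this relation gives
$(\phi_\fq-1)u(\sigma_\fq)=x_\fq u(\phi_\fq)$. By \eqref{adjugate},
\[
P_\fq\,u(\sigma_\fq)=x_\fq\,\Delta_\fq u(\phi_\fq).
\]
Choose a linear form $\mu_\fq:T\to\cR$ whose reduction is non-zero on the line $\oA^{\phi_\fq=1}$. Let
$\alpha_\fq,\beta_\fq\in B^{\nu+r}$ lift the elements $\mu_\fq(u(\sigma_\fq))$ and
$\mu_\fq(\Delta_\fq u(\phi_\fq))$ of $X_B$. Then
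\[
\rho_\fq:=x_\fq\beta_\fq-P_\fq\alpha_\fq
\]
is a linear combination of $\partial_1,\dots,\partial_\nu$. In $\Hom_\Bbbk(H(1),\Bbbk)$, the image of
$\alpha_\fq$ is zero and the image of $\beta_\fq$ is a non-zero multiple of $f_\fq$. So the $\beta_\fq$ can be
completed to a basis of $B^{\nu+r}$ by vectors $\xi_1,\dots,\xi_r$.

Let $\delta$ be the image in $\oB_\fn$ of $\det((\rho_\fq)_{\fq\mid\fn},\xi_1,\dots,\xi_r)$. Since the
$\rho_\fq$ are combinations of the $\partial_i$, it is a multiple of
\[
c_\fn(\xi_1,\dots,\xi_r)=x_\fn\,\kappa'(c_\fn)(\xi_1,\dots,\xi_r).
\]
On the other hand, multilinearity gives $\delta=\sum_{\fe\mid\fn}x_\fe P_{\fn/\fe}\delta_\fe$. Here $\delta_\fn$
is a unit, and every other $\delta_\fe$ lies in the maximal ideal because it involves some $\alpha_\fq$. Each
$x_\fe P_{\fn/\fe}$ lies in $x_\fn\oB_\fn$, so $\delta$ generates the module $x_\fn\oB_\fn\simeq R$. It follows
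that $\kappa'(c_\fn)(\xi_1,\dots,\xi_r)$ is a unit. \qed

\end{document}
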